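\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\C{\mathbb{C}}
\newcommand\eps{\varepsilon}
\newcommand\Os{O_{\mathrm s}}
\newcommand\Of{O_{\mathrm f}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Blowup for weakly coupled NLW]{Finite time blowup for weakly coupled supercritical defocusing wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study defocusing wave systems
$$\Box u=(\nabla F_0)(u)+(\nabla G)(u)$$
on $\R^{1+d}$, with $u$ taking values in $\R^m$, in which the leading potential $F_0$ is a pure power. Either $F_0(v)=\frac1{p+1}\sum_i v_i^{p+1}$ with $p$ odd, so that the system consists of $m$ copies of the real scalar equation $\Box u=u^p$ coupled through $G$, or $F_0(v)=\frac1{p+1}\|v\|^{p+1}$. For every $d\ge3$ and every energy-supercritical $p$, we show that for large $m$ there is a smooth coupling $G$ for which a smooth solution blows up in finite time. The coupling is of strictly lower order, and is as small as we please together with any prescribed number of derivatives. The force $\nabla G$ may have any order greater than $\frac{(d+2)(p+1)}{2d}$. The result covers the septic equation in three dimensions and the cubic equation in five dimensions. The solution is a superposition of high frequency waves, which on average behave like finitely many relativistic fluids exchanging energy with null dust.
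\end{abstract}

\maketitle

\section{Introduction}

Let $\Box:=-\partial_t^2+\sum_{i=1}^d\partial_{x_i}^2$, and give $\R^m$ its Euclidean norm $\|\cdot\|$ and inner product $\langle\cdot,\cdot\rangle$. To a potential $F\colon\R^m\to[0,\infty)$ we associate the defocusing wave system
\begin{equation}\label{nlw}
\Box u=(\nabla F)(u),\qquad u\colon\R^{1+d}\to\R^m,
\end{equation}
which conserves the energy $\int\frac12\|\partial_tu\|^2+\frac12\|\nabla_xu\|^2+F(u)\,dx$. The basic example is the scalar equation $\Box u=|u|^{p-1}u$. It has two standard extensions to $m$ components, given by the \emph{pure power potentials}
\begin{align}
F_0(v)&=\frac1{p+1}\sum_{i=1}^m v_i^{p+1}&&(p\text{ an odd integer}),\tag{S}\label{S}\\
F_0(v)&=\frac1{p+1}\|v\|^{p+1}&&(p>1\text{ real}).\tag{V}\label{V}
\end{align}
In case \eqref{S} the components do not interact, so global regularity for \eqref{nlw} is equivalent to global regularity for the real scalar equation. Case \eqref{V} contains the complex scalar equation.

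For energy-subcritical and energy-critical powers there is a well developed regularity theory; see \cite{jorgens}, \cite{struwe}, \cite{grillakis}, \cite{ss}. We are concerned with the \emph{energy-supercritical} range
\begin{equation}\label{super}
d\ge3,\qquad p>1+\frac4{d-2},
\end{equation}
where global regularity was posed as a problem by Bourgain \cite{bourgain}. Two kinds of counterexample are known.

The first is due to Tao \cite{tao}. For $d=3$ and every $p>5$, he constructed a positive potential on $\R^{40}$, homogeneous of order $p+1$ outside the unit ball, that admits blowup. This potential is fitted to a solution chosen in advance, and the construction gives no control on its shape. It leaves open whether even a mild structural hypothesis, such as convexity, restores regularity.

The second kind concerns the pure power itself. Following the work of Merle, Rapha\"el, Rodnianski and Szeftel \cite{mrrs} on the Schr\"odinger equation, Shao, Wei and Zhang \cite{swz} obtained complex-valued blowup for odd $p\ge29$ when $d=4$ and odd $p\ge17$ when $d\ge5$. Buckmaster and Chen \cite{bc} reached $(d,p)=(4,7)$. Real-valued blowup was proved with computer assistance by Cadiot, Ionescu and Palasek \cite{cip}, for $p=3,5,7$ in dimensions $d\ge9,7,6$ respectively. It was also proved by Shao, Wei and Zhang \cite{swz2}, for $d\ge4$ and all sufficiently large odd $p$. None of these results applies in three dimensions or near the critical exponent. The fluid profiles used in \cite{swz}, \cite{bc}, \cite{swz2} do not exist when $d=3$ (see the introduction of \cite{swz2}), and the authors of \cite{cip} ask whether their mechanism is confined to sufficiently supercritical problems.

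Our result is that throughout the range \eqref{super}, an arbitrarily small lower order perturbation of the pure power is enough to produce blowup. Set
$$q_*:=\frac{(d+2)(p+1)}{2d},$$
and note that $q_*<p$ precisely when \eqref{super} holds.

\begin{theorem}[Finite time blowup]\label{main}
Assume \eqref{super}, let $q_*<q<p$, and let $k\ge2$ be an integer. Let $F_0$ be given by \eqref{S} or \eqref{V}, with $m$ sufficiently large depending on $d,p,q,k$. Then for every $\delta>0$ there exist a smooth function $G\colon\R^m\to\R$, vanishing on the unit ball and obeying
\begin{equation}\label{gbound}
|\nabla^jG(v)|\le\delta\|v\|^{q+1-j}\qquad(\|v\|\ge1,\ 0\le j\le k),
\end{equation}
and smooth compactly supported initial data, for which \eqref{nlw} with $F=F_0+G$ has no global $C^2$ solution. More precisely, the solution is smooth in a closed backward light cone with the vertex removed, and tends to infinity at the vertex.
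\end{theorem}

For instance, finitely many copies of the real equation $\Box u=u^7$ on $\R^{1+3}$ can be made to blow up by an arbitrarily weak coupling of any order $q>\frac{20}3$. For $\Box u=u^3$ on $\R^{1+5}$ the condition is $q>\frac{14}5$. In case \eqref{V}, the potential $F$ is strictly convex once $\delta<1$, and its Hessian is asymptotic to that of $F_0$. The solution stays outside the unit ball within the cone, so if $p$ is not odd one may smooth out $F_0$ near the origin.

Theorem \ref{main} does not settle the case $G=0$. The coupling is still chosen to fit the solution, and the number of components grows with $k$. What the theorem shows is that for no supercritical exponent can the scalar equation be proved regular by a method that survives taking several copies and adding small lower order terms.

The exponent $q_*$ is the one at which finite potential energy places the force $\nabla G(u)$ in $L^{2d/(d+2)}\subset\dot H^{-1}$. It also has a heuristic meaning for our solutions. Write $a:=\frac2{p-1}$. At time $t$ before the singularity they have frequency $t^{-\beta}$ and amplitude $t^{-a\beta}$, and boundedness of the energy requires $\beta\le\frac d{2+2a}$. The coupling has about $t^{1-\beta}$ oscillations in which to move energy between the components, so its size relative to $F_0$ should be at least $t^{\beta-1}$. Together these conditions give $q\ge q_*$. Our construction allows $\beta$ to be arbitrarily close to $\frac d{2+2a}$.

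Let us describe the proof. As in \cite{tao}, we choose $u$ first and the potential afterwards. The new difficulty is that $u$ must now almost solve the pure power equation. We take each component to be a modulated wave $A\gamma(S)$, with $\gamma$ a periodic solution of the underlying ODE; this is the ansatz of Whitham \cite{whitham} and of \cite{swz}, \cite{swz2}. We impose the eikonal equation on each wave, but we do \emph{not} impose its transport equation. The resulting error is smaller than the nonlinearity by a factor of $t^{\beta-1}$, and it will be the force exerted by $G$. For this force to be a gradient one needs only conservation of the \emph{total} energy and momentum. That is an underdetermined condition, and we solve it for all supercritical exponents.

For $G$ to be of lower order, the image of $u$ must also not return too close to itself, although $u$ oscillates more and more rapidly. We arrange this by including waves whose phases differ at a lacunary sequence of rates, so that the position in spacetime can be read off from the value of $u$. A small remaining error in the conservation law is removed exactly with the Nash embedding theorem.

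The use of that theorem, and the concentration of potential energy in a thin shell near the light cone, are ideas from \cite{tao}. The oscillatory gluing in Section \ref{nash-sec} is a form of Nash's twist \cite{nash1}. The realisation of null dust by high frequency waves is familiar in general relativity; see for instance \cite{hl}.

\section{Eliminating the coupling}

We first fix parameters and notation. Since $q>q_*$, we can choose $\beta$ and then $\zeta>0$ so that
\begin{equation}\label{param}
1<\beta<\frac d{2+2a},\qquad \zeta<a\beta,\qquad(2k+q+2)\zeta<\beta-1-a\beta(p-q).
\end{equation}
We reverse time, so that the singularity lies at the vertex of the cones
$$\Gamma_s:=\{z=(t,x):t>0,\ |x|\le st\}.$$
Unless stated otherwise, assertions are made only for $t$ below a small constant, which may be decreased finitely many times. We use the weights
$$\omega:=t^{-\beta},\quad\eps:=\frac1{\omega t}=t^{\beta-1},\quad h:=t^\zeta,\quad\ell:=\frac h\omega,\quad D:=\omega^{2+2a}.$$
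Here $\omega$ is the typical frequency, $\omega^a$ the typical amplitude, $D$ the energy density, and $\ell$ the shortest wavelength. Note that $ap=a+2$.

Implied constants in $\lesssim$ and $\asymp$ are independent of the point $z$ and of any index labelling infinitely many objects. If $\Phi$ is a power of $t$, we write $f\in\Os(\Phi)$ (``slow'') if $|\partial^jf|\lesssim_j\Phi t^{-j}$ for all $j\ge0$. We write $f\in\Of(\Phi)$ (``fast'') if $|\partial^jf|\lesssim_j\Phi\ell^{-j}$ for all $j\ge0$. Thus $\Os(\Phi)\subset\Of(\Phi)$.

The Minkowski product of covectors is $Y\cdot Y':=Y^\alpha Y'_\alpha$, while $|Y|$ is the Euclidean length. For a covector field $Y$ and a symmetric tensor $K$ we put $\dv Y:=\partial^\alpha Y_\alpha$, $(\dv K)_\alpha:=\partial^\mu K_{\alpha\mu}$ and $\tr K:=K^\alpha{}_\alpha$.

Call a smooth map $u\colon\Gamma_2\to\R^m$ \emph{recoverable} if $\|u\|\gtrsim h\omega^a$ and the following holds for some $c>0$, with $\varrho:=ch^2\omega^a$. For each $z_0\in\Gamma_1$ there is a smooth map $X$ from the ball $B(u(z_0),2\varrho)$ to $\Gamma_2$ with
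\begin{equation}\label{xbound}
|X-z_0|\le\ell,\qquad|\nabla^jX|\lesssim_j\ell\,(h\omega^a)^{-j}\quad(j\ge1),
\end{equation}
such that $X(u(z))=z$ whenever $z\in\Gamma_1$ and $u(z)$ lies in this ball. All weights here are evaluated at $z_0$. Appending further components to a recoverable map leaves it recoverable.

\begin{theorem}[First reduction]\label{main-2}
For some $m$ there exist a recoverable map $u\colon\Gamma_2\to\R^m$ and a smooth function $g$ such that the residual $R:=\Box u-(\nabla F_0)(u)$ is smooth and obeys
\begin{equation}\label{exact}
\langle R,du\rangle=dg.
\end{equation}
Furthermore,
$$u\in\Of(\omega^a),\qquad R\in\Of(\eps h^{-1}\omega^{a+2}),\qquad g\in\Of(\eps D),$$
where these bounds are only asserted for derivatives of order at most $k$.
\end{theorem}

We show now that this implies Theorem \ref{main}. Larger values of $m$ are handled by appending zero components. Fix a small $t_1$, and let $\Gamma:=\Gamma_1\cap\{t\le t_1\}$.

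Suppose that $z,z'\in\Gamma$, that $\varrho(z)\ge\varrho(z')$, and that the balls $B(u(z),\varrho(z))$ and $B(u(z'),\varrho(z'))$ meet. Recoverability then gives $|z-z'|\le\ell(z)$, and hence $\varrho(z)\le2\varrho(z')$. Now take a maximal family of points $z_i\in\Gamma$ for which the balls $B(u(z_i),\varrho_i/10)$ are disjoint, where $\varrho_i:=\varrho(z_i)$. By the previous observation, the balls $B(u(z_i),\varrho_i/2)$ cover $u(\Gamma)$, and the balls $B_i:=B(u(z_i),\varrho_i)$ have bounded overlap. The family is locally finite, since $\|u\|\to\infty$ at the vertex. We can therefore find $\Psi_i\in C_c^\infty(B_i)$ with $|\nabla^j\Psi_i|\lesssim_j\varrho_i^{-j}$ and $\sum_i\Psi_i=1$ near $u(\Gamma)$.

Let $X_i$ be the map associated to $z_i$. Define
$$G_i(v):=g(X_i(v))+\big\langle R(X_i(v)),\,v-u(X_i(v))\big\rangle,\qquad G:=\sum_i\Psi_iG_i.$$
If $z\in\Gamma$ and $u(z)\in B_i$, then $G_i(u(z))=g(z)$. Also $(\nabla G_i)(u(z))=R(z)$, because the terms containing $\nabla X_i$ cancel by \eqref{exact}. Since $\sum_i\Psi_i=1$ and $\sum_i\nabla\Psi_i=0$ on $u(\Gamma)$, we get $(\nabla G)(u)=R$. Hence $u$ solves \eqref{nlw} on $\Gamma$ with $F=F_0+G$.

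By \eqref{xbound} and the chain rule, $|\nabla^jG_i|\lesssim\eps h^{-1}D\,(h\omega^a)^{-j}$ for $j\le k$, with the weights evaluated at $z_i$. Each derivative of a cutoff costs $(h^2\omega^a)^{-1}$, so on $B_i$ we have
$$|\nabla^jG|\lesssim\eps h^{-2k-1}\omega^{a(p+1-j)}\qquad(0\le j\le k).$$
On $B_i$ we also have $h\omega^a\lesssim\|v\|\lesssim\omega^a$, and so $\|v\|^{q+1-j}\gtrsim h^{q+1}\omega^{a(q+1-j)}$. Therefore
$$\frac{|\nabla^jG(v)|}{\|v\|^{q+1-j}}\lesssim\eps h^{-2k-q-2}\omega^{a(p-q)}.$$
By \eqref{param} the right-hand side is a positive power of $t$, and the implied constant does not depend on $t_1$. For small $t_1$ we obtain \eqref{gbound}, and $G$ vanishes on the unit ball.

Finally, choose smooth compactly supported data that equal $(u(t_1,x),-\partial_tu(t_1,x))$ for $|x|\le t_1$. As $\nabla F$ is locally Lipschitz, $C^2$ solutions are unique in backward light cones. A global solution with these data would thus coincide with $u(t_1-t,x)$ for $0\le t<t_1$ and $|x|\le t_1-t$, and would be unbounded near $(t_1,0)$. This is impossible, so Theorem \ref{main} follows. Our task is now to prove Theorem \ref{main-2}.

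\section{Allowing an error in the conservation law}\label{nash-sec}

Equation \eqref{exact} expresses conservation of energy and momentum. The next step is to show that it need only hold up to the divergence of a small tensor.

\begin{theorem}[Second reduction]\label{main-3}
There is a recoverable map $U\in\Of(\omega^a)$, defined on $\Gamma_3$, whose residual $R_0:=\Box U-(\nabla F_0)(U)$ lies in $\Of(\eps\omega^{a+2})$ and obeys
\begin{equation}\label{approx}
\langle R_0,dU\rangle=dg_0+\dv E
\end{equation}
for some function $g_0\in\Of(\eps D)$ and some symmetric tensor $E\in\Of(\eps^2D)$. In case \eqref{V} one also has $\|U\|\asymp\omega^a$.
\end{theorem}

We will cancel $E$ by adding a few small components. Nash's theorem \cite{nash2} states that every smooth closed Riemannian manifold has a smooth isometric embedding into a Euclidean space whose dimension depends only on that of the manifold. We need a uniform version, which follows by the standard device of passing a smooth curve through a rapidly convergent sequence (cf.\ \cite{km}).

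\begin{lemma}\label{nash}
There is an integer $n_0=n_0(d)$ with the following property. Let $\mathcal G$ be a set of metrics on the torus $\mathbb T^{1+d}$ that is bounded in $C^\infty$ and uniformly positive definite. Then the metrics in $\mathcal G$ have smooth isometric embeddings into $\R^{n_0}$ that are uniformly bounded in $C^{k+2}$.
\end{lemma}

\begin{proof}
Let $n_0$ be the dimension in Nash's theorem for manifolds of dimension $d+2$. If the claim fails, there is a sequence $H_i\in\mathcal G$ for which the infimum of the $C^{k+2}$ norms of such embeddings tends to infinity. After passing to a subsequence, $\|H_i-H_\infty\|_{C^i}\le e^{-i^2}$ for some smooth metric $H_\infty$. Take $\vartheta\in C_c^\infty((-1,1);[0,1])$ with $\vartheta(0)=1$, and set
$$H(s):=H_\infty+\sum_{i\ge2}\vartheta\big(4^i(s-2^{-i})\big)(H_i-H_\infty),\qquad0\le s\le1.$$
The summands have disjoint supports in $s$, and the series converges in $C^\infty$. Thus $H(s)+ds^2$ is a smooth metric on $\mathbb T^{1+d}\times(\R/\Z)$. Embed it isometrically in $\R^{n_0}$. The restrictions to the slices $s=2^{-i}$ are isometric embeddings of the $H_i$ with bounded norms, a contradiction.
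\end{proof}

We now deduce Theorem \ref{main-2} from Theorem \ref{main-3}. Put $\Phi:=\eps^2D$. Let $I$ be the Euclidean metric on $\R^{1+d}$, and choose a constant $C_0$ so large that
$$H:=C_0\Phi I-E\ge\Phi I.$$
We claim that there is a smooth map $w$ on $\Gamma_2$, with finitely many components, such that
\begin{equation}\label{wdef}
\langle\partial_\alpha w,\partial_\mu w\rangle=H_{\alpha\mu},\qquad w\in\Of(\ell\Phi^{1/2})=\Of(\eps h\omega^a),
\end{equation}
the bound holding for derivatives of order at most $k+2$.

Cover $\Gamma_2$ by balls $Q_i$ of radius $\ell_i$, where $\ell_i$ and $\Phi_i$ denote the values of $\ell$ and $\Phi$ at the centre. We may arrange that the doubled balls lie in $\Gamma_3$ and fall into finitely many classes of pairwise disjoint balls. We may also arrange that there are $\theta_i\in C_c^\infty(Q_i)$ with $|\partial^j\theta_i|\lesssim_j\ell_i^{-j}$ and $\sum_i\theta_i^2=1$ on $\Gamma_2$. Let $c_i:=\kappa\ell_i\Phi_i^{1/2}$, with the constant $\kappa>0$ so small that
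$$H':=H-n_0\sum_ic_i^2\,d\theta_i\otimes d\theta_i\ge\tfrac12\Phi I.$$
Rescale $Q_i$ to the unit ball, divide $H'$ by $\Phi_i$, and use a cutoff to extend the result to a metric on a fixed torus. Lemma \ref{nash} applies to the resulting family. It gives maps $Z_i\colon Q_i\to\R^{n_0}$ that pull back the Euclidean metric to $H'$, with $|\partial^jZ_i|\lesssim c_i\ell_i^{-j}$ for $1\le j\le k+2$. Define
$$w_i:=c_i\theta_i\big(\exp(\sqrt{-1}\,Z_{i,1}/c_i),\dots,\exp(\sqrt{-1}\,Z_{i,n_0}/c_i)\big)\in\C^{n_0}\equiv\R^{2n_0}.$$
The metric induced by $w_i$ is exactly $\theta_i^2H'+n_0c_i^2\,d\theta_i\otimes d\theta_i$. Add together the $w_i$ within each class, and use separate coordinates for separate classes. The resulting map $w$ obeys \eqref{wdef}.

Since $\Phi$ depends only on $t$, we have $\dv(\Phi I)=-d\Phi$. The product rule and \eqref{wdef} then give
$$\langle\Box w,dw\rangle=\dv H-\tfrac12d\tr H=-\dv E-d\big(C_0\Phi+\tfrac12\tr H\big).$$
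Let $u:=(U,w)$, which is recoverable. Adding the last identity to \eqref{approx} yields \eqref{exact} with
$$g:=g_0-C_0\Phi-\tfrac12\tr H+F_0(U,0)-F_0(U,w).$$
The residual of $u$ is
$$R=(R_0,\Box w)+(\nabla F_0)(U,0)-(\nabla F_0)(U,w).$$
By \eqref{wdef}, $\Box w\in\Of(\eps h^{-1}\omega^{a+2})$ for derivatives of order at most $k$. The differences of $F_0$ and of $\nabla F_0$ above lie in $\Of(\eps D)$ and $\Of(\eps\omega^{a+2})$ respectively. Indeed, $w$ is of relative size $\eps$, and either $F_0$ is a polynomial or $\|U\|\asymp\omega^a$. This gives Theorem \ref{main-2}, and we turn to Theorem \ref{main-3}.

\section{Eliminating the oscillation}

A \emph{wave} is a pair $(A,S)$, where $A\ge0$ is smooth on $\Gamma_3$ and $S$ is a smooth real function on a neighbourhood of the support of $A$. We require that, for either $\lambda=\omega$ or $\lambda=1/\ell$,
$$A\in\Os(\omega^{1+a}/\lambda),\qquad dS\in\Os(\lambda),\qquad|dS|\gtrsim\lambda.$$
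The \emph{source} of the wave is $\sigma:=\dv(A^2dS)$. In ordinary geometric optics the source would be required to vanish.

Most of our waves are assembled from dyadic \emph{pieces}. The $n^{\rm th}$ piece is supported where $t\asymp2^{-n}$, and the pieces with $n$ in a given residue class modulo $N$ are combined into one wave. The integer $N$ can be as large as we like, and has no effect on conditions (i) and (ii) below. Fix smooth functions $\chi_n(t)=\chi(2^nt)\ge0$, supported in $2^{-n-1}<t<2^{-n+1}$, with $\sum_n\chi_n^2=1$. Let
$$\Sigma_n:=\Gamma_3\cap\{2^{-n-1}\le t\le2^{-n+1}\},\qquad h_n:=h(2^{-n}),\qquad\Lambda_n:=1/\ell(2^{-n}).$$
Fix also an integer $M$ such that $h^{M-1}t/\ell\to0$ as $t\to0$, and set
$$s_{0n}:=0,\qquad s_{ln}:=h_n^{l-1}\quad(1\le l\le M).$$

\begin{theorem}[Third reduction]\label{main-4}
There is a finite family of waves $(A_i,S_i)$ with the following properties.
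\begin{itemize}
\item[(i)] (Eikonal equation) One has $dS_i\cdot dS_i+W_i\in\Os(\eps^3\omega^2)$ near the support of $A_i$. In case \eqref{S}, $W_i:=A_i^{p-1}$. In case \eqref{V}, $W_i:=(\sum_jA_j^2)^{(p-1)/2}$, and $\sum_jA_j^2\asymp\omega^{2a}$.
\item[(ii)] (Balance of energy and momentum) One has $\sum_i\sigma_i\,dS_i\in\Os(\eps^2D/t)$.
\item[(iii)] (Markers) Among the pieces are pairs $(A_{jln},S_{jln})$, for $0\le j\le d$ and $0\le l\le M$, with $A_{jln}\asymp\chi_nh\omega^a$. Their phases are defined on $\Sigma_n$ and obey
\begin{align*}
dS_{j0n}&=\mu_n\Lambda_n(\xi_j+\Os(h)),\\
d(S_{jln}-S_{j0n})&=s_{ln}\mu_n\Lambda_n(\xi_j+\Os(h)),
\end{align*}
where $\xi_0,\dots,\xi_d$ are linearly independent constant covectors and the constants $\mu_n$ satisfy $\mu_n\asymp1$.
\end{itemize}
\end{theorem}

Several times we will need to invert the divergence. We normalise constant null covectors as $\xi=-dt+\vartheta\cdot dx$ with $|\vartheta|=1$, so that $\xi\cdot df=(\partial_t+\vartheta\cdot\nabla_x)f$.

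\begin{lemma}\label{transport}
Let $\xi_0,\dots,\xi_d$ be linearly independent null covectors, let $s\ge1$, and let $\Phi$ be a negative power of $t$. If a covector field $f$ on $\Gamma_s$ lies in $\Os(\Phi/t)$, then
$$f=\dv\sum_{j=0}^db_j\,\xi_j\otimes\xi_j$$
for some $b_j\in\Os(\Phi)$. The same holds with $\Of$ in place of $\Os$. If $f$ is homogeneous of the same degree as $\Phi/t$, then the $b_j$ may be taken homogeneous, with $\sup|b_j|/\Phi\lesssim\sup t|f|/\Phi$.
\end{lemma}

\begin{proof}
Write $f=\sum_jf_j\xi_j$. We must solve $\xi_j\cdot db_j=f_j$. Rays in the direction $(1,\vartheta_j)$ remain in $\Gamma_s$, so we can integrate $-f_j$ along them up to a fixed positive time, or up to $t=\infty$ in the homogeneous case. The bounds follow by differentiating under the integral sign, since $\Phi$ is a negative power of $t$ and $\ell$ is increasing.
\end{proof}

We now derive Theorem \ref{main-3} from Theorem \ref{main-4}. In case \eqref{V} let $\gamma(\theta):=(\cos\theta,\sin\theta)$. In case \eqref{S} let $\gamma(\theta):=(y(\theta),y(\theta-\frac\pi2))$, where $y$ is the even solution of $y''+y^p=0$ with $y(0)>0$ and least period $2\pi$. Then $\gamma_1$ and $\gamma_2'$ have the sign of $\cos\theta$, while $\gamma_2$ and $-\gamma_1'$ have the sign of $\sin\theta$. In both cases, therefore, $\gamma_1\gamma_2'-\gamma_1'\gamma_2>0$ and $\gamma$ winds once around the origin. Hence there is a smooth map $\Theta\colon\R^2\setminus\{0\}\to\R/2\pi\Z$, homogeneous of degree zero, with $\Theta(\gamma(\theta))=\theta$. We set
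$$U:=(U_i)_i,\qquad U_i:=A_i\,\gamma(S_i).$$
Clearly $U\in\Of(\omega^a)$, and $\|U\|\asymp\omega^a$ in case \eqref{V}.

\subsection{The conservation law}
In both cases the $i^{\rm th}$ block of $(\nabla F_0)(U)$ is $-A_iW_i\gamma''(S_i)$. Drop the index $i$, and write
$$e:=dS\cdot dS+W,\qquad\tau:=2\,dA\cdot dS+A\Box S,$$
so that $\sigma=A\tau$. The corresponding block of $R_0$ is
$$Ae\,\gamma''(S)+\tau\gamma'(S)+(\Box A)\gamma(S).$$
We have $\tau\in\Os(\eps\omega^{a+2})$ and $\Box A\in\Os(\eps^2\omega^{a+2})$. With (i), this gives $R_0\in\Of(\eps\omega^{a+2})$.

Pair this block with $d(A\gamma(S))=A\gamma'dS+\gamma\,dA\in\Of(\omega^{1+a})$. The result is
$$\sigma\|\gamma'\|^2dS+Y\langle\gamma,\gamma'\rangle+\Of(\eps^2D/t),\qquad Y:=\tau\,dA+A(\Box A)\,dS.$$
Here $\sigma\in\Os(\eps D)$, and both $Y$ and $d\sigma$ lie in $\Os(\eps D/t)$. Let $\kappa_0$ be the mean of $\|\gamma'\|^2$, and let $J$ be the periodic mean zero primitive of $\|\gamma'\|^2-\kappa_0$. Then
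$$\sigma\|\gamma'\|^2dS=\kappa_0\,\sigma\,dS+d\big(\sigma J(S)\big)-J(S)\,d\sigma.$$
The terms $\sigma J(S)$ add up to the required function $g_0$. The terms $\kappa_0\sigma\,dS$ add up to an element of $\Os(\eps^2D/t)$, by (ii).

The two remaining terms, $Y\langle\gamma,\gamma'\rangle$ and $-J(S)\,d\sigma$, have the form $\tilde Y\tilde J'(S)$ with $\tilde J$ periodic and $\tilde Y\in\Os(\eps D/t)$. Since $|dS|\gtrsim\lambda\ge\omega$, there is a covector field $P\in\Os(1/\lambda)$ with $P\cdot dS=1$. The symmetric tensor
$$Z:=\tilde Y\otimes P+P\otimes\tilde Y-(\tilde Y\cdot dS)\,P\otimes P$$
lies in $\Os(\eps^2D)$ and obeys $Z_{\alpha\mu}\partial^\mu S=\tilde Y_\alpha$. Thus
$$\tilde Y\tilde J'(S)=\dv\big(\tilde J(S)Z\big)-\tilde J(S)\dv Z.$$
We have now established \eqref{approx} up to an error in $\Of(\eps^2D/t)$. As $\eps^2D=t^{-2}\omega^{2a}$ is a negative power of $t$, Lemma \ref{transport} absorbs this error into $\dv E$.

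\subsection{Recoverability}
The marker components of $U$ have total norm $\asymp h\omega^a$, with constants independent of $N$. In particular $\|U\|\gtrsim h\omega^a$.

Fix $z_0\in\Gamma_1$, and choose $n$ with $\chi_n^2\ge\frac12$ at $z_0$. Suppose that $z\in\Gamma_1$ and $\|U(z)-U(z_0)\|<2ch^2\omega^a$, where $c$ is a small constant and the weights are evaluated at $z_0$. Comparing the norms of the marker components shows that $z$ and $z_0$ have comparable time coordinates, because $h\omega^a$ is a nonzero power of $t$. The blocks containing the pieces $(j,l,n)$ have norm $\gtrsim h\omega^a$ at $z_0$, and hence also at $z$. If $N$ is large, it follows that $z$ lies in the support of these same pieces. Applying $\Theta$, we find that
\begin{equation}\label{angle}
\operatorname{dist}\big(S_{jln}(z)-S_{jln}(z_0),\,2\pi\Z\big)\lesssim ch\qquad\text{for all }j,l.
\end{equation}

For $l\ge1$, let $\Delta_{jl}$ be the increment of $S_{jln}-S_{j0n}$ from $z_0$ to $z$. By (iii) and the convexity of $\Sigma_n$,
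$$\max_j|\Delta_{jl}|\asymp h^{l-1}|z-z_0|/\ell.$$
By the choice of $M$, we have $\max_j|\Delta_{jM}|\le\pi$. Whenever $\max_j|\Delta_{jl}|\le\pi$, the bound \eqref{angle} improves this to $\max_j|\Delta_{jl}|\lesssim ch$. If $l\ge2$, it follows that $\max_j|\Delta_{j,l-1}|\lesssim c$, which is at most $\pi$ for small $c$. Descending to $l=1$, we conclude that
\begin{equation}\label{close}
|z-z_0|\lesssim ch\ell.
\end{equation}

By (iii), the map $\mathbf S:=(S_{j0n})_{j=0}^d$ is a diffeomorphism from $B(z_0,\ell)$ onto a set containing a ball of radius $\asymp1$ about $\mathbf S(z_0)$. All derivatives of its inverse are $O(\ell)$. For $v\in B(U(z_0),2ch^2\omega^a)$, apply $\Theta$ to the blocks of $v$ that carry the pieces $(j,0,n)$. Choose the real values of these angles that lie within $O(ch)$ of $\mathbf S(z_0)$, and let $X(v)$ be their image under $\mathbf S^{-1}$. The blocks have norm $\gtrsim h\omega^a$, so \eqref{xbound} holds. By \eqref{close}, $X(U(z))=z$. Thus $U$ is recoverable, and Theorem \ref{main-3} follows.

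Only Theorem \ref{main-4} is left. It no longer involves any rapidly oscillating function.

\section{Constructing the averaged flow}

In this section all objects are homogeneous and are defined for all $t>0$. We call $(A,S)$ a \emph{fluid} if it is a wave with $\lambda=\omega$, if $A$ and $S$ are homogeneous of degrees $-a\beta$ and $1-\beta$, and if
$$dS\cdot dS=-A^{p-1}$$
near the support of $A$. The product rule shows that a fluid obeys
\begin{equation}\label{fluid}
\sigma\,dS=\dv(A^2dS\otimes dS)+\frac{d(A^{p+1})}{2+2a}.
\end{equation}
For any constant $\mu>0$, the substitution
\begin{equation}\label{scale}
(A,S)\mapsto(\mu^aA,\mu S)
\end{equation}
multiplies $dS\cdot dS+A^{p-1}$ by $\mu^2$, and multiplies $\sigma\,dS$ by $\mu^{2+2a}$.

\begin{proposition}\label{flow}
On $\Gamma_4$ there are finitely many fluids $(A_i,S_i)$ and a smooth, traceless, positive definite tensor $K$, homogeneous of the same degree as $D$, such that
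\begin{equation}\label{balance}
\dv K+\sum_i\sigma_i\,dS_i=0.
\end{equation}
\end{proposition}

This is where supercriticality is used, through the inequality
$$\nu:=d-\beta(2+2a)>0$$
from \eqref{param}. We first find a spherically symmetric solution, which is degenerate and is singular on the time axis. We then average it over the Lorentz group.

\subsection{Selection of the fluid}
Write $r:=|x|$, $t_\pm:=t\pm r$ and $\partial_\pm:=\frac12(\partial_t\pm\partial_r)$. For radial $S$ we have $dS\cdot dS=-4\,\partial_+S\,\partial_-S$. Let $\varphi(s):=e^{-1/(s(1-s))}$ for $0<s<1$, and $\varphi(s):=0$ otherwise. Put $\Psi(s):=1+\kappa\int_0^s\varphi^{p-1}$, where $\kappa>0$ is small. For a large constant $L$, and for $0<t_-<t_+$, define
$$S:=-t_+^{1-\beta}\,\Psi\Big(\log\frac{t_+}{Lt_-}\Big).$$
Then
$$\partial_+S=t_+^{-\beta}\big((\beta-1)\Psi-\Psi'\big),\qquad\partial_-S=t_+^{1-\beta}\Psi'/t_-.$$
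We fix $\kappa$, independently of $L$, so that $\partial_+S\asymp t_+^{-\beta}$ and
\begin{equation}\label{slope}
0\le t_-\partial_-S\le\frac a{1+a}\,t_+\partial_+S.
\end{equation}
The amplitude $A:=(4\,\partial_+S\,\partial_-S)^{1/(p-1)}$ is a smooth positive multiple of $\varphi(\log\frac{t_+}{Lt_-})$. It is supported in the shell $L\le t_+/t_-\le eL$, and we extend it by zero. Thus $(A,S)$ is a fluid.

\subsection{Selection of the radial null dust}
In the region $\{t_+>0\}$ we look for a tensor
$$K^{\rm rad}=r^{1-d}\big(b_+\,dt_+\otimes dt_++b_-\,dt_-\otimes dt_-\big)$$
with $\dv K^{\rm rad}+\sigma\,dS=0$. Such a tensor is automatically traceless. Away from the axis,
\begin{align*}
\dv K^{\rm rad}&=-2r^{1-d}\big(\partial_-b_+\,dt_++\partial_+b_-\,dt_-\big),\\
\sigma&=-2r^{1-d}\big(\partial_-(r^{d-1}A^2\partial_+S)+\partial_+(r^{d-1}A^2\partial_-S)\big).
\end{align*}
Introduce
$$B_\pm:=b_\pm+r^{d-1}A^2(\partial_\pm S)^2,\qquad Q:=\frac{r^{d-1}A^{p+1}}{4(1+a)}=\frac{r^{d-1}A^2\,\partial_+S\,\partial_-S}{1+a}.$$
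We use the product rule, the identity $A^2d(A^{p-1})=d(A^{p+1})/(1+a)$, and $\partial_\pm r=\pm\frac12$. The equation to be solved then becomes the pair
\begin{equation}\label{null}
\partial_+B_-=-a\,\partial_-Q+\frac{d-1}{2r}Q,\qquad\partial_-B_+=-a\,\partial_+Q-\frac{d-1}{2r}Q.
\end{equation}
Regard $Q$ as a function of $(t_+,t_-)$. It is homogeneous of degree $\nu-1$, so $t_+\partial_+Q+t_-\partial_-Q=(\nu-1)Q$. Using this, one checks by differentiation that \eqref{null} is solved by
\begin{align*}
B_-&:=a\frac{t_+}{t_-}Q+\int_{t_+}^\infty\Big(\frac{a\nu}{t_-}-\frac{d-1}{s-t_-}\Big)Q(s,t_-)\,ds,\\
B_+&:=c_L\,t_+^{\nu-1}+a\frac{t_-}{t_+}Q+\int_{t_-}^{t_+}\Big(\frac{a\nu}{t_+}+\frac{d-1}{t_+-s}\Big)Q(t_+,s)\,ds,
\end{align*}
where $c_L:=B_-(1,1)$ and $B_-:=0$ for $t_-\le0$. In the whole region $t_-<t_+/(eL)$, the function $B_-$ vanishes and $B_+$ is a constant multiple of $t_+^{\nu-1}$. Both are therefore smooth across the light cone.

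We claim that $b_-\ge0$ and $b_+>0$ when $L$ is large. On the support of the first integrand we have $s\ge Lt_-$. Since $\nu>0$, the factor in parentheses is then at least $a\nu/(2t_-)$ for large $L$. By \eqref{slope},
$$B_-\ge a\frac{t_+}{t_-}Q\ge r^{d-1}A^2(\partial_-S)^2,$$
which gives $b_-\ge0$. Next, with constants independent of $L$, we have
$$Q(s,1)\asymp L^{\nu+a}\varphi(\log(s/L))^{p+1},$$
and hence $c_L\gtrsim L^{\nu+a+1}$. On the other hand, at $t_+=1$ we have $r^{d-1}A^2(\partial_+S)^2\lesssim L^a$. As $B_+\ge c_Lt_+^{\nu-1}$, homogeneity gives $b_+>0$ for large $L$. We fix such an $L$.

Near the axis, $b_\pm=c_Lt_\pm^{\nu-1}$, and $K^{\rm rad}$ is locally integrable. Its flux through a cylinder of radius $r$, against a test vector field $(X^0,X')$, is
$$\int\!\!\int_{S^{d-1}}\big((b_+-b_-)X^0+(b_++b_-)\,\vartheta\cdot X'\big)(t,r\vartheta)\,d\vartheta\,dt.$$
This tends to zero as $r\to0$. So $\dv K^{\rm rad}+\sigma\,dS=0$ holds in the sense of distributions on all of $\{t_+>0\}$.

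\subsection{Averaging over the Lorentz group}
The region $\{t_+>0\}$ is the complement of the closed past light cone. It contains $\Gamma_4$, and is preserved by the identity component of the Lorentz group. Let $\varpi$ be a smooth compactly supported probability measure on this group, and set
$$\bar K:=\int T^*K^{\rm rad}\,d\varpi(T).$$
This tensor is homogeneous, traceless and positive semi-definite. It is smooth inside the forward light cone, where Lorentz transformations and dilations together act transitively. Any other point has a neighbourhood that is kept away from the axis by all $T$ in the support of $\varpi$, so $\bar K$ is smooth there too.

We claim that $\bar K$ is positive definite at each point $z$. Since $b_+>0$, it suffices to show that the null covectors $(T^*dt_+)(z)$ span, as $T$ ranges over a small open set on which $Tz$ avoids the axis. If $e$ is the unit time direction of the frame defined by $T$, this covector is dual to a null vector $n(e)$ in the plane spanned by $z$ and $e$. The vector $n(e)$ is not parallel to $z$, because Euler's identity shows that it pairs nontrivially with $z$. Any null direction close to $n(e)$ spans with $z$ a nearby plane. That plane contains a unit timelike vector $e'$ close to $e$, so the direction is that of $n(e')$. We thus obtain an open set of null directions, and these span.

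By construction,
$$\dv\bar K+\int T^*(\sigma\,dS)\,d\varpi(T)=0.$$
Approximate the integral by a Riemann sum with positive weights, uniformly on $\Gamma_4\cap\{t=1\}$. Lorentz transforms of fluids are fluids, and the weights can be absorbed using \eqref{scale}. The Riemann sum therefore has the form $\sum_i\sigma_i\,dS_i$. By Lemma \ref{transport}, the error of approximation is the divergence of a smooth homogeneous traceless tensor, which can be made as small as we please. Adding this correction to $\bar K$ preserves positive definiteness and gives \eqref{balance}. This proves Proposition \ref{flow}.

\section{Constructing the waves}

The tensor $K$ will be realised by waves of small amplitude and nearly null phase. We begin with the linear algebra.

\begin{lemma}\label{dust}
Let $K\in\Os(D)$ be traceless with $K\gtrsim DI$. Then there are finitely many constant null covectors $\xi_j$ and functions $b_j^0\in\Os(D)$, with $b_j^0\asymp D$, such that
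$$K=\sum_jb_j^0\,\xi_j\otimes\xi_j.$$
The tensors $\xi_j\otimes\xi_j$ span the traceless symmetric tensors. In particular, after relabelling, $\xi_0,\dots,\xi_d$ are linearly independent.
\end{lemma}

\begin{proof}
A positive definite tensor is diagonal in some Minkowski orthonormal coframe $e_0,\dots,e_d$, with entries $k_0,\dots,k_d>0$. If it is traceless, then $k_0=\sum_{i\ge1}k_i$, and the tensor equals
$$\frac12\sum_{i\ge1}\sum_\pm k_i\,(e_0\pm e_i)\otimes(e_0\pm e_i).$$
So the convex cone generated by squares of null covectors contains the relatively open set of positive definite traceless tensors. The values of $K/D$ lie in a compact subset of that open set. They therefore lie in the interior of a cone generated by finitely many $\xi_j\otimes\xi_j$. Near any point of this interior the coefficients can be chosen to be positive affine functions of the tensor. A partition of unity completes the proof.
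\end{proof}

Below, $\xi_j(z)$ denotes the linear function whose differential is $\xi_j$. Integrating along null rays from the top of $\Sigma_n$, we can solve
\begin{equation}\label{ray}
\xi_j\cdot d\psi=f\quad\text{on }\Sigma_n,\qquad\text{with }\psi\in\Os(t\Phi)\text{ whenever }f\in\Os(\Phi),
\end{equation}
for any power $\Phi$ of $t$.

\subsection{Selection of the waves in case \eqref{S}}
Take the fluids and the tensor $K$ from Proposition \ref{flow}, and apply Lemma \ref{dust} to $K$. To the fluids we add the pieces
$$A_{jn}:=\Lambda_n^{-1}\chi_n\sqrt{b_j},\qquad S_{jn}:=\Lambda_n\big(\xi_j(z)+\psi_{jn}\big),$$
where
\begin{equation}\label{class}
b_j\in b_j^0+\Os(hD),\qquad\psi_{jn}\in\Os(ht)
\end{equation}
are to be chosen. Then $dS_{jn}\cdot dS_{jn}+A_{jn}^{p-1}=\Lambda_n^2e_{jn}$, where
$$e_{jn}:=2\,\xi_j\cdot d\psi_{jn}+d\psi_{jn}\cdot d\psi_{jn}+\Lambda_n^{-p-1}\chi_n^{p-1}b_j^{(p-1)/2}.$$
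The expression in (ii) is
$$f:=\sum_i\sigma_i\,dS_i+\sum_{j,n}\dv\big(\chi_n^2b_j(\xi_j+d\psi_{jn})\big)(\xi_j+d\psi_{jn}),$$
where the first sum is over the fluids.

Let $i_0$ be the least integer with $i_0\zeta\ge2(\beta-1)$. We show by induction that for $1\le i\le i_0$ one can arrange \eqref{class} and
\begin{equation}\label{induct}
e_{jn}\in\Os(h^i),\qquad f\in\Os(h^iD/t).
\end{equation}
For $i=1$ take $b_j=b_j^0$ and $\psi_{jn}=0$. Then $f=0$ by \eqref{balance}, and $e_{jn}\in\Os(h^{p+1})$.

Suppose that \eqref{induct} holds for some $i<i_0$. First use \eqref{ray} to add to $\psi_{jn}$ a solution $\psi'\in\Os(h^it)$ of $2\,\xi_j\cdot d\psi'=-e_{jn}$. This improves $e_{jn}$ to $\Os(h^{i+1})$, and changes $f$ only by $\Os(h^iD/t)$. Next, $h^iD$ is a negative power of $t$, because $i\zeta<2(\beta-1)$. So Lemma \ref{transport} provides $b_0',\dots,b_d'\in\Os(h^iD)$ with $\sum_j(\xi_j\cdot db_j')\xi_j=-f$. Add these to $b_0,\dots,b_d$. Since $\sum_n\chi_n^2=1$ and $d\psi_{jn}\in\Os(h)$, this improves $f$ to $\Os(h^{i+1}D/t)$. It changes $e_{jn}$ only by $\Os(h^{i+p+1})$. The induction is complete.

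We now have $f\in\Os(\eps^2D/t)$. Repeat the first half of the inductive step finitely many more times, until $e_{jn}\in\Os(\eps^3h^2)$. This preserves the bound on $f$, so (i) and (ii) hold.

To obtain the markers, replace each piece $(A_{jn},S_{jn})$ by its $M+1$ images under \eqref{scale} with
$$\mu=\mu_n(1+s_{ln}),\qquad0\le l\le M.$$
Here $\mu_n\asymp1$ is determined by $\sum_l\big(\mu_n(1+s_{ln})\big)^{2+2a}=1$. This leaves $f$ unchanged and preserves (i). The pieces with $0\le j\le d$ then obey (iii). This proves Theorem \ref{main-4} in case \eqref{S}.

\subsection{Selection of the waves in case \eqref{V}}
Here all the waves must obey the same eikonal equation, so we first fix the total density. By Lemma \ref{transport}, there is a homogeneous traceless tensor $K'$ on $\Gamma_4$ with
$$\dv(D\,dt\otimes dt+K')+\frac{dD}{2+2a}=0.$$
With $K$ and the fluids from Proposition \ref{flow}, and with $\kappa>0$ small, set
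$$K_0:=K+\sum_iA_i^2\,dS_i\otimes dS_i+\kappa(D\,dt\otimes dt+K').$$
This tensor is homogeneous and positive definite, and
$$\Pi:=-\tr K_0=\sum_iA_i^{p+1}+\kappa D\asymp D.$$
Define $\rho:=\Pi^{a/(1+a)}\asymp\omega^{2a}$ and $W:=\rho^{(p-1)/2}$. Then $\rho W=\Pi$ and $\frac12\rho\,dW=d\Pi/(2+2a)$. By \eqref{fluid} and \eqref{balance},
\begin{equation}\label{k0}
\dv K_0+\tfrac12\rho\,dW=0.
\end{equation}
The fluids play no further role.

At a given point, diagonalise $K_0$ as in the proof of Lemma \ref{dust}, so that $k_0=\Pi+\sum_{i\ge1}k_i$. The covector $Y:=\sqrt W\,e_0$ obeys $Y\cdot Y=-W$, and $K_0-\rho\,Y\otimes Y$ is positive definite. By the method of characteristics, there is a local solution of $dS\cdot dS=-W$ with $dS=Y$ at this point. The tensor $K_0-\rho\,dS\otimes dS$ remains positive definite nearby.

Cover $\Gamma_3\cap\{1\le t\le2\}$ by finitely many such neighbourhoods, with phases $S^{(i)}$, and rescale them by setting $S_n^{(i)}(z):=2^{n(\beta-1)}S^{(i)}(2^nz)$. Choose non-negative cutoffs $\theta_n^{(i)}(z)=\theta^{(i)}(2^nz)$, subordinate to the rescaled cover, whose squares sum to one. Let
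$$K_1:=\sum_{i,n}(\theta_n^{(i)})^2\,dS_n^{(i)}\otimes dS_n^{(i)}\in\Os(\omega^2).$$
Then $\tr K_1=-W$. So $K_0-\rho K_1$ is traceless, and it is $\gtrsim DI$ by compactness and scaling. Lemma \ref{dust} gives
$$K_0-\rho K_1=\sum_jb_j^0\,\xi_j\otimes\xi_j.$$

Next we choose the nearly null phases. Fix an integer $i_1$ with $2i_1\zeta\ge3(\beta-1)$. For each $j$ and $n$, use \eqref{ray} to find $\psi_i\in\Os(t\omega^{2i})$ on $\Sigma_n$, for $1\le i\le i_1$, with
$$2\,\xi_j\cdot d\psi_1=-W,\qquad2\,\xi_j\cdot d\psi_i=-\sum_{i'+i''=i}d\psi_{i'}\cdot d\psi_{i''}\quad(i\ge2).$$
For a constant $\lambda\asymp\Lambda_n$, the function $S[\lambda]:=\lambda\xi_j(z)+\sum_i\lambda^{1-2i}\psi_i$ obeys
\begin{gather*}
dS[\lambda]\cdot dS[\lambda]+W\in\Os(\eps^3\omega^2),\\
dS[\lambda]=\lambda(\xi_j+\Os(h^2)),\qquad\partial_\lambda dS[\lambda]=\xi_j+\Os(h^2).
\end{gather*}
Put $\lambda_{ln}:=\Lambda_n(1+s_{ln})$. Our pieces are
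$$A_{jln}:=\frac{\chi_n}{\lambda_{ln}}\Big(\frac{b_j}{M+1}\Big)^{1/2},\qquad S_{jln}:=S[\lambda_{ln}],$$
together with the phases $S_n^{(i)}$, to which we give the amplitudes
$$\theta_n^{(i)}\Big(\rho-\sum_{j,l,n'}A_{jln'}^2\Big)^{1/2}.$$
For any $b_j\in\Os(D)$ with $b_j\asymp D$, the square root is well defined, since the sum inside it is $O(h^2\rho)$. The squares of all the amplitudes add up to exactly $\rho$. Hence (i) holds, and (iii) holds with $\mu_n=1$.

It remains to choose the $b_j$ so that (ii) holds. Summing over all pieces,
\begin{equation}\label{total}
\sum A^2dS\otimes dS=\rho K_1+\sum_jb_j(\xi_j\otimes\xi_j+Z_j),
\end{equation}
where
$$Z_j:=\frac1{M+1}\sum_{l,n}\frac{\chi_n^2}{\lambda_{ln}^2}\big(dS_{jln}\otimes dS_{jln}-K_1\big)-\xi_j\otimes\xi_j.$$
The tensors $Z_j$ do not depend on the $b_j$. They lie in $\Os(h^2)$, and $\tr Z_j\in\Os(\eps^3)$. Matching the traceless part of \eqref{total} with that of $K_0$ is a linear system for the $b_j$. Its matrix is an $\Os(h^2)$ perturbation of a constant surjective matrix, and $b_j^0$ solves the unperturbed system. It therefore has a solution $b_j\in b_j^0+\Os(h^2D)$. With this choice, \eqref{total} equals $K_0+\Os(\eps^3D)$. Finally, the product rule gives
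\begin{align*}
\sum\sigma\,dS&=\dv\Big(\sum A^2dS\otimes dS\Big)-\frac12\sum A^2\,d(dS\cdot dS)\\
&=\dv K_0+\tfrac12\rho\,dW+\Os(\eps^3D/t).
\end{align*}
By \eqref{k0}, this is (ii). Theorem \ref{main-4} is now proved in both cases, and with it Theorem \ref{main}.

\begin{thebibliography}{99}

\bibitem{bourgain} J. Bourgain, \emph{Problems in Hamiltonian PDE's}, Geom. Funct. Anal., Special Volume (2000), 32--56.

\bibitem{bc} T. Buckmaster, J. Chen, \emph{Blowup for the defocusing septic complex-valued nonlinear wave equation in $\R^{4+1}$}, preprint, 2024.

\bibitem{cip} M. Cadiot, A. D. Ionescu, S. Palasek, \emph{Finite-time blow-up for the real-valued defocusing energy-supercritical NLW}, arXiv:2610.06678.

\bibitem{grillakis} M. Grillakis, \emph{Regularity and asymptotic behaviour of the wave equation with a critical nonlinearity}, Ann. of Math. \textbf{132} (1990), 485--509.

\bibitem{hl} C. Huneau, J. Luk, \emph{High-frequency backreaction for the Einstein equations under polarized $\mathbb U(1)$ symmetry}, arXiv:1706.09501.

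\bibitem{jorgens} K. J\"orgens, \emph{Das Anfangswertproblem im Grossen f\"ur eine Klasse nichtlinearer Wellengleichungen}, Math. Z. \textbf{77} (1961), 295--308.

\bibitem{km} A. Kriegl, P. Michor, \emph{The convenient setting of global analysis}, Amer. Math. Soc., 1997.

\bibitem{mrrs} F. Merle, P. Rapha\"el, I. Rodnianski, J. Szeftel, \emph{On blow up for the energy super critical defocusing nonlinear Schr\"odinger equations}, Invent. Math. \textbf{227} (2022), 247--413.

\bibitem{nash1} J. Nash, \emph{$C^1$ isometric imbeddings}, Ann. of Math. \textbf{60} (1954), 383--396.

\bibitem{nash2} J. Nash, \emph{The imbedding problem for Riemannian manifolds}, Ann. of Math. \textbf{63} (1956), 20--63.

\bibitem{swz} F. Shao, D. Wei, Z. Zhang, \emph{On blow-up for the supercritical defocusing nonlinear wave equation}, arXiv:2405.19674.

\bibitem{swz2} F. Shao, D. Wei, Z. Zhang, \emph{On blow-up for the supercritical defocusing nonlinear scalar wave equation}, arXiv:2610.19757.

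\bibitem{ss} J. Shatah, M. Struwe, \emph{Regularity results for nonlinear wave equations}, Ann. of Math. \textbf{138} (1993), 503--518.

\bibitem{struwe} M. Struwe, \emph{Globally regular solutions to the $u^5$ Klein--Gordon equation}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. \textbf{15} (1988), 495--513.

\bibitem{tao} T. Tao, \emph{Finite time blowup for a supercritical defocusing nonlinear wave system}, arXiv:1602.08059.

\bibitem{whitham} G. B. Whitham, \emph{Linear and nonlinear waves}, Wiley, 1974.

\end{thebibliography}

\end{document}
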